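\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vo}{\mathfrak{o}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\vq}{\mathfrak{q}}
\newcommand{\vn}{\mathfrak{n}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\fb}{\mathbf{b}}
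\newcommand{\Sob}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{A short proof of the subconvex bound for compact toric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Wu's subconvex bound for $L(1/2,\pi_E\otimes\Omega)$, including its polynomial dependence on $\pi$ and on the base field. The test vectors are found without classifying the local representations. The non-cuspidal part of the amplified period is removed by inverting two Hecke operators, so no period of an Eisenstein series is needed. The argument also removes a loss at the real places from the original bound.
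\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Toric Periods and Subconvexity}

Let $E/F$ be a quadratic extension of number fields, $\pi$ a unitary cuspidal representation of $\GL_2$ over $F$ with central character $\omega$, and $\Omega$ a Hecke character of $E$ whose restriction to the ideles of $F$ is $\omega^{-1}$. Waldspurger's formula \cite{Wa85} has the shape
\[
\Big|\int_{[T]}\varphi(t)\Omega(t)\,dt\Big|^2=L(1/2,\pi_E\otimes\Omega)\cdot(\text{local integrals}),
\]
where $[T]=E^\times\A_F^\times\backslash\A_E^\times$ is compact. To bound the central value one needs a lower bound for the local integrals at suitable test vectors, and an upper bound for the period. Venkatesh \cite[\S7]{Ve10} amplified such periods by translating them by primes that split in $E$. Michel and Venkatesh \cite{MV10} developed the period method into a solution of the subconvexity problem for $\GL_2$. Wu \cite{Wu16} carried the method out for Waldspurger's formula with arbitrary ramification, and obtained explicit exponents.

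Most of \cite{Wu16} is devoted to test vectors. It treats induced representations and four types of supercuspidal representations separately, and it studies real matrix coefficients through their differential equations. Test vectors at finite places are also constructed in \cite{GP91,CST14,FMP17,Hu16,Va18,HN18}, with more precise information than subconvexity requires. We show that a much softer local argument suffices, and we shorten the global argument as well.

\subsection{Statement of Main Result}

The pair $(E,\Omega)$ is \emph{$\pi$-admissible} if $\varepsilon(1/2,\pi_E\otimes\Omega)=1$. It then determines a quaternion algebra $\B\supset E$ whose discriminant divides the conductor of $\pi$ (see \S\ref{SecWa}). We write $D=D(E)$ for the absolute discriminant of $E$, $C=C(\Omega)$ for the analytic conductor of $\Omega$, and $\eta$ for the quadratic character of $E/F$.

Wu's bound is stated in terms of two exponents, which record what is known about quadratic twists. Let $\vq$ be a product of two distinct primes split in $E$. Put
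\[
\cM(\vq)=\sum_{\varrho}\frac{L(1/2,\varrho)L(1/2,\varrho\otimes\eta)}{L(1,\varrho,\Ad)}\,\lambda_\varrho^{-A},
\qquad \lambda_\varrho=\prod_{v\mid\infty}(1+\lambda_{\varrho,v}).
\]
Here $\varrho$ runs over the cuspidal representations of $\B^\times(\A_F)$ with trivial central character which are trivial where $\B$ ramifies, have an Iwahori-fixed vector at the primes dividing $\vq$, and are spherical at all other places. The $\lambda_{\varrho,v}\ge0$ are the Laplace eigenvalues. All terms are non-negative \cite{Gu96}. Let $0<\delta<1/2$ and $B\geq0$ be any exponents such that, for some $A>0$,
\begin{equation}\label{Exponents}
\cM(\vq)\ll (\Nr(\vq)D)^{\epsilon}\,\Nr(\vq)^{1+B}D^{\frac12-\delta}.
\end{equation}

\begin{definition}[{\cite{Wu16}}]\label{Hyp}
The \emph{$(\delta_1,\delta_2)$-hypothesis} for $(E,\Omega)$ asks that, for some $Y\asymp D^{\delta_1}C^{\delta_2}$, there be $\gg Y/\log Y$ primes of $F$ of norm at most $Y$ which split in $E$.
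\end{definition}

\begin{theorem}\label{Main}
If $(E,\Omega)$ is $\pi$-admissible and satisfies the $\big(\frac{\delta}{2(2+B)},\frac{1-2\theta}{4(2+B)}\big)$-hypothesis, where $\theta$ is an exponent towards the Ramanujan--Petersson conjecture, then for every $\epsilon>0$
\[
L(1/2,\pi_E\otimes\Omega)\ll (DC)^{\epsilon}\,D^{\frac12-\frac{\delta}{2(2+B)}}\,C^{\frac12-\frac{1-2\theta}{4(2+B)}}.
\]
The implied constant is polynomial in $D(F)$, in $C(\pi)$, and in the constants implied in \eqref{Exponents} and Definition \ref{Hyp}.
\end{theorem}

\begin{remark}
(1) This contains the main theorem of \cite{Wu16}. The bound there has an additional factor $\prod_v C(\Omega_v)^{\theta}$, taken over certain real places, which Wu expected to be removable.

(2) The exponents $\delta,B$ are defined in \cite[\S4.4]{Wu16} by the estimate \eqref{Exponents} for a larger sum, so every pair allowed there is allowed here. Such pairs exist unconditionally. Indeed, apply the bound $L(1/2,\sigma)\ll_F C(\sigma)^{1/4-\delta_0}$ of \cite[Theorem 1.1]{MV10} to $\varrho$ and $\varrho\otimes\eta$, and use the polynomial bounds for $L(1,\varrho,\Ad)^{-1}$ and for the number of $\varrho$ of bounded conductor \cite{Br06}. For explicit exponents, and for the polynomial dependence on $F$, see \cite{BH08,Wu17,Ya23}.

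(3) For fixed $F$ and large $DC$, the hypothesis follows from any zero-free half-plane $\Re s>1-c$ common to all the $L(s,\eta)$. Such half-planes are the subject of the recent preprint \cite{Li26}, which we do not use.
\end{remark}

We keep the plan of \cite{Ve10,Wu16}: Waldspurger's formula, amplification by split primes, and Waldspurger's formula again for the cuspidal spectrum. No result of \cite{Wu16} is used. Three observations shorten the proof.

First, when $\Omega_v$ is much more ramified than $\pi_v$, we place the torus close to the unipotent subgroup and take a bump function at $1$ in the Kirillov model. One matrix identity, \eqref{Key}, disposes of the distant part of the torus, and the rest is Fourier inversion. This works at finite and infinite places, split or not. Such vectors are used in \cite[\S3]{MV10} for split tori and in \cite{Hu16} for $p$-adic non-split tori. The picture of a torus degenerating to a unipotent group is also in \cite{MV10}.

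Second, when $\Omega_v$ is not much more ramified than $\pi_v$, we can afford any loss polynomial in $C(\pi_v)$. For a compact torus we may then use its eigenvector, as is done in \cite{CST14}. We only need a crude bound for its level, which a descent in the manner of Jacquet's lemma provides.

Third, the old part of the amplified function can be written down with Hecke operators and bounded pointwise. Underlying this is the familiar Gram matrix of oldforms (compare \cite[\S2]{ILS00}). It replaces Wielonsky's formula and the subconvex bound for Hecke $L$-functions, both of which are needed in \cite{Wu16}.

For comparison, Humphries and Yang \cite{HY26} prove a bound for general Rankin--Selberg $L$-functions by spectral reciprocity. It saves $(DC)^{1/64}$ without any hypothesis on split primes, but it does not imply Theorem \ref{Main}. For instance, over $\mathbb{Q}$ one may take $(\delta,B)=(1/8,1/2)$ by \cite{BH08}, and the theorem then saves $D^{1/40}C^{(1-2\theta)/10}$.

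\subsection{Notations and Conventions}

Let $\A=\A_F$ and $d_F=[F:\mathbb{Q}]$. Absolute values are normalized by the product formula, and $|\cdot|_0$ is the ordinary modulus on $\C$. At a finite place, $\vo$ and $\vO$ are the maximal orders of $F_v$ and $E_v$, $\vp=\varpi\vo$ is the maximal ideal, $q=\Nr(\vp)$, and $\cond(\cdot)$ is the conductor exponent. The additive character $\psi$ of $F_v$ has conductor $\vo$ if $v$ is finite, and is $e^{2\pi i\Tr_{F_v/\R}(x)}$ otherwise. The measure $dx$ is self-dual. We put
\[
n(x)=\mat1x01,\qquad a(y)=\mat y001 .
\]

Let $G=\B^\times$, with center $Z$, and give $[G]=G(F)Z(\A)\backslash G(\A)$ the Tamagawa measure, of mass $2$. The reduced norm is written $\det$. Cuspidal representations of $G(\A)$ are infinite dimensional by convention. Their $L$-functions are those of their Jacquet--Langlands transfers, without archimedean factors. The exponent $\theta\in[0,1/2)$ bounds the parameter of every complementary series occurring in them; $\theta=7/64$ is allowed \cite{BB11}.

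Fix a maximal order $\mathfrak O\subset\B$. Where $\B$ splits, identify $\B_v$ with $\mathrm M_2(F_v)$, so that $\mathfrak O_v=\mathrm M_2(\vo)$ if $v$ is finite, and let $K_v$ be $\GL_2(\vo)$, $\mathrm{SO}_2(\R)$ or $\mathrm{SU}_2(\C)$. Where $\B$ ramifies, let $K_v$ be $G_v$ if $v$ is finite, and the norm one group if $v$ is real. Put $K_v(m)=(1+\vp^m\mathfrak O_v)\cap\mathfrak O_v^\times$, and define $K(\vn)$ for an ideal $\vn$ accordingly.

At each archimedean place fix a basis of the real Lie algebra of $G_v$, depending only on the type of $G_v$. A \emph{derivative of order $d$} is a product $\cD=\prod_{v\mid\infty}\cD_v$, where each $\cD_v$ is a monomial of degree at most $d$ in that basis. Let $\Sob_d(f)$ be the maximum of $\|\cD f\|$ over these $\cD$. We use the same notation at a single place.

From now on, implied constants depend only on $\epsilon,\theta,A$ and on displayed subscripts. Put
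\[
R=2D(F)C(\pi),\qquad R_v=2C(\pi_v).
\]
Minkowski's bound gives $2^{d_F}\le R^{O(1)}$. We write $x\lle y$ if $|x|\le R^{O(1)}(DC)^\epsilon |y|$ for every $\epsilon>0$, and $x\approx y$ if $x\lle y\lle x$. The convexity bound gives
\begin{equation}\label{Edge}
L(1,\eta)\lle1,\qquad L(1,\pi,\Ad)\le R^{O(1)},\qquad L(1+\epsilon,\pi\times\tilde\pi)\le R^{O(1)}.
\end{equation}
Let $S$ consist of the archimedean places and the places at which $\pi$, $E/F$ or $\Omega$ ramifies. For a constant $c\geq1$ we have $c^{|S|}\lle1$, because at most $d_Fc^{1/\epsilon}$ primes have norm below $c^{1/\epsilon}$. Hence a factor $R_v^{O(1)}$ at each $v\in S$ is harmless.

\section{Preliminaries}

\subsection{Local Embeddings}\label{SecEmb}

In this subsection we drop the subscript $v$. Choose $X_0\in E$ as follows. If $E=F\times F$, let $X_0=(1,0)$. If $E/F=\C/\R$, let $X_0=i$. Otherwise let $X_0$ satisfy $\vO=\vo+\vo X_0$, and be a uniformizer if $E/F$ is ramified. For $h\in F$ with $0<|h|\le1$, put $X=hX_0$ and write $X^2=\fb X+\fa$. Then $|\fb|\le|h|$ and $|\fa|\le|h|^2$. The discriminant $\Delta=\fb^2+4\fa$ satisfies
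\begin{equation}\label{Disc}
|\Delta|\asymp|h|^2D_v^{-1},
\end{equation}
where $D_v$ is the norm of the discriminant of $E/F$, and $D_v=1$ if $v\mid\infty$. Define $\iota_h:E\to\mathrm M_2(F)$ by
\[
\iota_h(X)=\mat01\fa\fb,\qquad\text{so that}\qquad \iota_h=a(h)^{-1}\,\iota_1\,a(h).
\]
If $E$ is split, then
\begin{equation}\label{SplitEmb}
\iota_1(1,y)=n(1)a(y)n(-1).
\end{equation}
For a division algebra we only allow $h=1$, and $\iota_1$ is any embedding.

On $F^\times\backslash E^\times$ we use the Haar measure attached to the form $d\log(t/\bar t)$. In either of the coordinates $t=1+xX$ and $t=x+X$ it is
\[
dt=|\Delta|^{1/2}\,\frac{dx}{|\Nr(t)|}.
\]
If $E$ is a field, then $\int_F|\Nr(x+X_0)|^{-1}dx$ equals $\int_\R(1+x^2)^{-1}dx$, $1+q^{-1}$ or $2$. So in that case
\begin{equation}\label{VolT}
\Vol(F^\times\backslash E^\times)\asymp|\Delta|^{1/2}\qquad(h=1).
\end{equation}
For a vector $w$ in a unitary representation and a character $\chi$ of $E^\times$ inverse to the central character on $F^\times$, put
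\[
\alpha_h(w,\chi)=\int_{F^\times\backslash E^\times}\langle\iota_h(t)w,w\rangle\,\chi(t)\,dt .
\]

\subsection{Waldspurger Formula}\label{SecWa}

By Tunnell \cite{Tu83} and Saito \cite{Sa93}, there is exactly one quaternion algebra $\B_v\supset E_v$ such that $\pi_v$ has a Jacquet--Langlands transfer $\pi'_v$ to $\B_v^\times$ with $\mathrm{Hom}_{E_v^\times}(\pi_v',\Omega_v^{-1})\neq0$. It is split if and only if $\varepsilon(1/2,\pi_{E,v}\otimes\Omega_v)\Omega_v(-1)=1$. For an admissible pair, the $\B_v$ therefore come from a global algebra $\B\supset E$, and $\pi'=\otimes\pi_v'$ is a cuspidal representation of $G(\A)$.

Suppose that $h_v$ is given for every $v$, with $h_v=1$ outside $S$. By the Skolem--Noether theorem there is $g_v\in G_v$ with $g_v^{-1}tg_v=\iota_{h_v}(t)$ for $t\in E_v$. For almost all $v$ both embeddings make $\vo^2$ a free $\vO$-module, so we can take $g_v\in K_v$. Put $g=(g_v)$ and
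\[
\ell(f;\chi)=\int_{[T]}f(tg)\chi(t)\,dt .
\]
Here the measure is the quotient of Tate's measures. Its mass is twice the completed value of $L(s,\eta)$ at $1$, so $\Vol[T]\lle1$.

\begin{theorem}[{\cite[Proposition 7]{Wa85}, \cite[Theorem 1.4]{YZZ13}}]
Let $\sigma$ be a unitary cuspidal representation of $G(\A)$, and $\chi$ a Hecke character of $E$ inverse to its central character on $\A^\times$. Let $\phi=\otimes\phi_v\in\sigma$ be smooth, with $\|\phi\|=\|\phi_v\|=1$. Let $S'\supset S$ be a finite set outside which $\chi$ is unramified and $\phi$ is spherical. Then, with an absolute constant $\kappa>0$,
\[
|\ell(\phi;\chi)|^2=\frac{\kappa\,\zeta_F^{S'}(2)}{D(F)^{1/2}}\,\frac{L^{S'}(1/2,\sigma_E\otimes\chi)}{L^{S'}(1,\sigma,\Ad)}\prod_{v\in S'}L(1,\eta_v)^2\,\alpha_{h_v}(\phi_v,\chi_v).
\]
\end{theorem}

Since $\theta<1/2$, each omitted finite Euler factor has absolute value $\asymp1$. So if $|S'|\le|S|+2$, then
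\begin{equation}\label{Wa}
|\ell(\phi;\chi)|^2\approx\frac{L(1/2,\sigma_E\otimes\chi)}{L(1,\sigma,\Ad)}\prod_{v\in S'}\alpha_{h_v}(\phi_v,\chi_v).
\end{equation}

\subsection{Spherical Functions}

Let $w$ be a spherical unit vector in an irreducible unitary representation of $\mathrm{PGL}_2(F_v)$ which is tempered or has parameter at most $\theta$. Let $\vartheta=\theta+\epsilon<1/2$, and let $\|x\|$ be the largest absolute value of an entry of the matrix $x$. The standard bound for spherical functions is
\begin{equation}\label{Decay}
\langle xw,w\rangle\ll\big(|\det x|/\|x\|^2\big)^{1/2-\vartheta}.
\end{equation}
At a finite place write $|\det x|/\|x\|^2=q^{-j(x)}$. Then $\langle xw,w\rangle=s_{j(x)}$ for real numbers $s_j$, and the Hecke relations give
\begin{equation}\label{Hecke}
|s_1|\le\frac{q^\theta+q^{-\theta}}{q^{1/2}+q^{-1/2}}\le\rho:=\frac{2^\theta+2^{-\theta}}{2^{1/2}+2^{-1/2}}<1,
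\qquad 1-s_2=(1+q^{-1})(1-s_1^2).
\end{equation}

\subsection{Heights and a Sobolev Inequality}

The two lemmas below are standard in nature (compare \cite[\S2]{MV10}). We prove them in order to keep track of $F$. If $\B$ is a division algebra, put $\Ht=1$. If $G=\GL_2$, put
\[
\Ht(x)=\max\Big(1,\ \sup_{0\ne e\in F^2}\frac{|\det x|_\A}{\|ex\|^2}\Big),
\]
where $\|\cdot\|$ is the product of the usual $K_v$-invariant norms on row vectors. For independent $e,e'\in F^2$ the product formula gives
\begin{equation}\label{Wedge}
|\det x|_\A=|ex\wedge e'x|_\A\le\|ex\|\,\|e'x\| .
\end{equation}
So at most one line $Fe$ gives a value greater than $1$. In particular, if $x=zn(u)a(y)k$ in Iwasawa coordinates and $|y|_\A>1$, then $\Ht(x)=|y|_\A$, attained at $e=(0,1)$. Every point of $[G]$ of height greater than $1$ has such a representative.

\begin{lemma}\label{HeightT}
For $x\in\A_E^\times g$ we have $\Ht(x)\le R^{O(1)}\prod_v|\Delta_v|^{-1/2}$.
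\end{lemma}

\begin{proof}
Take $\xi\in E\setminus F$ and write $\xi=c'_v+c_vX_v$ at each place. The discriminant of $\xi$ is $c_v^2\Delta_v$ and lies in $F^\times$, so $\prod|c_v|=\prod|\Delta_v|^{-1/2}$. For $e\ne0$ the vectors $e$ and $e\xi$ are independent, and $x_v^{-1}\xi x_v=\iota_{h_v}(\xi)$. Hence
\[
|\det x|_\A=|ex\wedge e\xi x|_\A=\prod_v|c_v|\,|ex_v\wedge ex_v\iota_{h_v}(X_v)|\le O(1)^{d_F}\,\|ex\|^2\prod_v|c_v| .\qedhere
\]
\end{proof}

\begin{lemma}\label{Sobolev}
Let $f$ be a smooth function on $G(F)\backslash G(\A)$ with a unitary central character, fixed by $K(\vn)$, where $\Nr(\vn)\le R^{O(1)}$. Then
\[
|f(x)|\le R^{O(1)}\,\Ht(x)^{1/2}\,\Sob_4(f).
\]
If $f$ is cuspidal, then $\|f\|_\infty\le R^{O(1)}\Sob_{10}(f)$.
\end{lemma}

\begin{proof}
For $v\mid\infty$ let $U_v$ be a small neighborhood of $1$ in $Z_v\backslash G_v$, stable under conjugation by $K_v$ and depending only on the type of $G_v$. Let $U$ be the product of the $U_v$ and the image of $K(\vn)$. Its Tamagawa volume is at least $O(1)^{-d_F}D(F)^{-3/2}\Nr(\vn^4\operatorname{disc}\B)^{-1}\geq R^{-O(1)}$. The Euclidean Sobolev inequality, applied at one place after another, gives
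\[
|f(x)|^2\le R^{O(1)}\,|\Gamma|\,\Sob_4(f)^2,\qquad\Gamma=\{\gamma\in Z(F)\backslash G(F):x^{-1}\gamma x\in UU^{-1}\}.
\]
For $\gamma\in\Gamma$, the algebraic integer $\Tr(\gamma)^2/\det\gamma-4$ is small at every archimedean place, so it vanishes and $\gamma$ is unipotent. Suppose that $\Gamma\neq\{1\}$. Then $G=\GL_2$, and after translating $x$ by $G(F)$ we may assume that $\Gamma$ contains some $n(\xi)\ne1$. Write $x=zn(u)a(y)k$. Then $|\xi/y|_v\le1$ for all $v$, strictly if $v\mid\infty$, so $|y|_\A>1$. Thus the line fixed by a non-trivial element of $\Gamma$ is the unique line at which the height is attained, and every element of $\Gamma$ has the form $n(\xi)$. The corresponding points $(\xi/y)_\infty$ lie in the unit polydisc. By the product formula, any two of them differ by at least $|y|_\A^{-1/d_F}$ in some coordinate. Hence $|\Gamma|\le3^{d_F}\Ht(x)$, which proves the first bound.

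For the second we may assume that $G=\GL_2$ and $x=n(u)a(y)k$, with $H:=|y|_\A/(D(F)\Nr(\vn))>1$. Expand $u'\mapsto f(n(u)a(y)n(u')k)$ in a Fourier series on $y^{-1}F\backslash\A$. By cuspidality and $K(\vn)$-invariance, the frequencies $\lambda\in yF$ are non-zero, and their finite parts lie in the dual of $\vn$. So they, and their differences, satisfy $\prod_{v\mid\infty}|\lambda_v|\ge H$. In particular any two of them differ by at least $1$ in some archimedean coordinate. Integrating by parts at most six times at each place and applying the first bound, we get
\[
|f(x)|\le R^{O(1)}|y|_\A^{1/2}\Sob_{10}(f)\sum_\lambda\prod_{v\mid\infty}(1+|\lambda_v|)^{-3}.
\]
The sum is at most $H^{-1}O(1)^{d_F}\prod_{v\mid\infty}\int_{F_v}(1+|\lambda|)^{-2}d\lambda\le R^{O(1)}|y|_\A^{-1}$.
\end{proof}

\section{Local Estimations}

Throughout this section we work at one place $v$ and drop it from the notation, except in $R_v$. Our aim is the following.

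\begin{proposition}\label{Test}
Let $v\in S$. There are a parameter $h$ as in \S\ref{SecEmb} and a smooth unit vector $\varphi\in\pi'$ such that:
\begin{itemize}
\item[(1)] $R_v^{-O(1)}\le|h|^2C(\Omega)\le R_v^{O(1)}$;
\item[(2)] $|\alpha_h(\varphi,\Omega)|\ge R_v^{-O(1)}|\Delta|^{1/2}$;
\item[(3)] $\varphi$ is fixed by $K(k)$ with $k\ll\cond(\pi)$ if $v$ is finite, and $\Sob_d(\varphi)\le R_v^{O_d(1)}$ if $v$ is archimedean.
\end{itemize}
\end{proposition}

At a finite place put $U^j=(1+\vp^j\vO)\cap\vO^\times$, and let $r\ge0$ be minimal such that $\Omega$ is trivial on $U^r$. Then
\begin{equation}\label{Cond}
C(\Omega)\le q^{2r},\qquad\text{with equality if $r=0$ or $r>\cond(\pi)$.}
\end{equation}
Indeed, if $r>\cond(\pi)\geq\cond(\omega)$, then $\Omega$ is trivial on $U^{r-1}\cap F$. So in the split case both components of $\Omega$ have exponent $r$. In the ramified case $U^{r-1}=(U^{r-1}\cap F)(1+\vp^{r-1}X_0\vO)$, so $\Omega$ has exponent $2r$. The inert case is clear.

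\subsection{Spherical Vectors}

We begin with the upper bound needed in \S\ref{SecCusp}.

\begin{lemma}\label{Upper}
For $w$ as in \eqref{Decay} and any $h$, we have $\int|\langle\iota_h(t)w,w\rangle|\,dt\ll|\Delta|^{1/2}|h|^{-2\vartheta}$.
\end{lemma}

\begin{proof}
One entry of $\iota_h(x+X)$ is $1$. So by \eqref{Decay} the integral is
\[
\ll|\Delta|^{1/2}\int_F|\Nr(x+hX_0)|^{-\frac12-\vartheta}dx=|\Delta|^{1/2}|h|^{-2\vartheta}\int_F|\Nr(x+X_0)|^{-\frac12-\vartheta}dx .
\]
Here $|\Nr(x+X_0)|$ is $|x(x+1)|$, $1+x^2$, $\max(1,|x|^2)$ or $\max(q^{-1},|x|^2)$. Since $0<\vartheta<1/2$, the last integral is $O(1)$ in each case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Test} for $v$ finite and $\pi$ unramified]
We use the test vector of Gross and Prasad \cite{GP91}: $\varphi$ is spherical and $h=\varpi^r$. Then (1) and (3) hold. Twisting $\pi$ by an unramified character $\nu$, and $\Omega$ by $\nu^{-1}\circ\Nr$, we may assume $\omega=1$. Since $v\in S$, either $r\geq1$ or $E/F$ is ramified. So the set $T_0=\{1+xX:x\in\vo\}$ has measure $|\Delta|^{1/2}$, is mapped into $K$ by $\iota_h$, and lies in the kernel of $\Omega$.

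If $r=0$, then $F^\times\backslash E^\times=T_0\sqcup X_0T_0$, and $\alpha_h(\varphi,\Omega)=(1+\Omega(X_0)s_1)|\Delta|^{1/2}$.

If $r\ge1$, put $j'(t)=j(\iota_{h/\varpi}(t))$. On $T_0$ we have $j(\iota_h(t))=j'(t)=0$. The other classes are represented by $t=x+X$ with $x\in\vp$. For these $\|\iota_h(t)\|=1$ and $\|\iota_{h/\varpi}(t)\|=q^{-1}$, so $j(\iota_h(t))=j'(t)+2$. Therefore
\[
\langle\iota_h(t)\varphi,\varphi\rangle=s_{j'(t)+2}+(1-s_2)1_{T_0}(t).
\]
The first term is integrable by Lemma \ref{Upper}. It is invariant under $U^{r-1}$, because $\iota_{h/\varpi}(U^{r-1})\subset K$, while $\Omega$ is non-trivial on $U^{r-1}$. Hence $\alpha_h(\varphi,\Omega)=(1-s_2)|\Delta|^{1/2}$. In both cases (2) follows from \eqref{Hecke}.
\end{proof}

\subsection{Bump Functions in the Kirillov Model}\label{SecBump}

For the rest of this section, $v$ is archimedean or $\pi$ is ramified. Realize $\pi$ in its Kirillov model in $L^2(F^\times,dy/|y|)$, where $n(x)a(z)V(y)=\psi(xy)V(yz)$. Every function in $C_c^\infty(F^\times)$ is a smooth vector.

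If $v$ is finite, let $W_k$ be the positive multiple of $1_{1+\vp^k}$ of norm one, for $k\geq1$. The new vector $V_0$ is fixed by $K(\cond(\pi))$, and it is a non-zero constant on $\vo^\times$ \cite{Ca73}. So $W_k$ is a multiple of $\int_{\vp^{-k}}\psi(-x)n(x)V_0\,dx$, and is therefore fixed by $K(\cond(\pi)+2k)$. Put $W=W_1$ and $m=\cond(\pi)+2$, so that $K(m)$ fixes $W$.

If $v$ is archimedean, let $\mathcal V$ be the space of smooth functions supported in $|y-1|_0\le1/2$. The upper triangular Lie algebra acts on $\mathcal V$ by differential operators of order at most one. In particular the elementary matrix $e_{12}$ acts invertibly, by multiplication by $2\pi i\Tr_{F/\R}(y)$. Solving the Casimir equations for the lower triangular generators shows that these act by operators of order two, with coefficients of size $R_v^{O(1)}$. Thus, as in \cite[\S3.2]{MV10},
\begin{equation}\label{BumpSob}
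\Sob_d(V)\le R_v^{O_d(1)}\|V\|_{C^{2d}}\qquad(V\in\mathcal V).
\end{equation}
Fix, independently of $\pi$, a non-negative $W\in\mathcal V$ of norm one with $W(1)>0$.

We say that $\Omega$ has \emph{large conductor} if $v$ is finite and $r\ge2m$, or if $v$ is archimedean and $C(\Omega)\ge R_v^{c_0}$, where $c_0$ is a sufficiently large constant.

\subsection{$\Omega$ of Large Conductor}

We will choose $h$ so that (1) and (2) hold for $\varphi=W\in\pi$; property (3) is already known. If $E$ is a field, (2) shows that $\Omega^{-1}$ occurs in $\pi$. So in every case $\B_v$ is split and $\pi'=\pi$, and the proposition follows.

Put $N(x)=\Nr(1+xX)=1+\fb x-\fa x^2$ and
\begin{equation}\label{Factor}
t(x)=\iota_h(1+xX)=\mat1x{\fa x}{1+\fb x}=\mat10{\fa x}{N(x)}n(x).
\end{equation}
Then
\begin{equation}\label{Alpha}
|\Delta|^{-1/2}\alpha_h(W,\Omega)=\int_F\langle t(x)W,W\rangle\,\Omega(1+xX)\,\frac{dx}{|N(x)|}.
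\end{equation}
For moderate $x$, the matrix $t(x)$ is close to $n(x)$, and we will arrange that $\Omega(1+xX)$ is close to $\psi(-x)$. For large $x$ we use the identity
\begin{equation}\label{Key}
t(x)\,Q=Q'\,t(x),\qquad Q=\mat{1/x}100,\quad Q'=\mat{1/x}0\fa0 .
\end{equation}
Here $Q'$ is small, while $Q$ is close to $e_{12}$, which acts non-trivially on $W$.

\subsubsection{Finite place}
As $2(r-m)\ge r$, the map $z\mapsto\Omega(1+zX_0)$ is an additive character of $\vp^{r-m}$, trivial on $\vp^r$. It is non-trivial on $\vp^{r-1}$, because $U^{r-1}=(1+\vp^{r-1})(1+\vp^{r-1}X_0)$. So it equals $\psi(-z/h)$ for some $h\in\varpi^r\vo^\times$. This $h$ satisfies (1) by \eqref{Cond}.

Let $|x|>q^m$ and $u\in\vp^{-1}$. Then $1+uQ'\in K(m)$ fixes $W$, while $1+uQ=n(u)a(1+u/x)$ multiplies $W$ by $\psi(u)$. By \eqref{Key}, $\langle t(x)W,W\rangle=\psi(u)\langle t(x)W,W\rangle$ for all such $u$. So this coefficient vanishes.

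Let $|x|\le q^m$. Then $t(x)\in K(m)n(x)$ by \eqref{Factor}, $|N(x)|=1$, and $\Omega(1+xX)=\psi(-x)$. Since $\langle n(x)W,W\rangle=\psi(x)1_{\vp^{-1}}(x)$, the integral \eqref{Alpha} equals $q$. This proves (2).

\subsubsection{Archimedean place}
Write $\Omega(e^z)=\psi(\Tr_{E/F}(\beta z))$ for $z\in E$, with $\beta\in E$. Then $C(\Omega)\asymp\prod_{w\mid v}(1+|\beta_w|_w)$. Also $|\Tr_{E/F}\beta|_0\le R_v^{O(1)}$, because $\Omega|_{F^\times}=\omega^{-1}$. For large $c_0$, this trace is small compared with $\beta$. So each component of $\beta$ has modulus $\asymp|\Tr_{E/F}(\beta X_0)|_0$. We take
\[
h=-1/\Tr_{E/F}(\beta X_0),\qquad J=|h|_0^{-1/5}.
\]
Then $|h|^{-2}\asymp C(\Omega)$, which is (1).

For $V\in\mathcal V$ and a smooth vector $V'$, reading \eqref{Key} in the Lie algebra gives
\[
\langle t(x)e_{12}V,V'\rangle=-\langle t(x)(x^{-1}e_{11})V,V'\rangle-\langle t(x)V,Q'V'\rangle .
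\]
Since $e_{12}$ is invertible on $\mathcal V$, we may apply this three times. By \eqref{BumpSob},
\[
|\langle t(x)W,W\rangle|\le R_v^{O(1)}\big(|x|_0^{-1}+|\fa|_0\big)^3 .
\]
If $E$ is split, then $\fa=0$, and the supports of $t(x)W$ and $W$ are disjoint unless $|N(x)|_0\ge1/3$. Otherwise $F=\R$, $\fa=-h^2$ and $N(x)=1+h^2x^2$. In both cases the range $|x|_0>J$ contributes $O(R_v^{O(1)}J^{-1})$ to \eqref{Alpha}.

For $|x|_0\le J$, the first factor on the right of \eqref{Factor} is $1+O(|h|_0J)$. Expanding $\log(1+xhX_0)$ gives $\Omega(1+xX)=\psi(-x)+O(|h|_0J^2)$. So the integrand is $\langle n(x)W,W\rangle\psi(-x)+O(R_v^{O(1)}|h|_0J^2)$. This range has measure $O(J^2)$, and $|h|_0J^4=J^{-1}$. Finally, $\langle n(x)W,W\rangle$ is the Fourier transform of the fixed function $W(y)^2/|y|$, so it decays rapidly. By Fourier inversion,
\[
|\Delta|^{-1/2}\alpha_h(W,\Omega)=W(1)^2+O(R_v^{O(1)}J^{-1}).
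\]
This proves (2) if $c_0$ is large enough.

\subsection{$\Omega$ of Small Conductor}

In the remaining case $C(\Omega)\le R_v^{O(1)}$, so $h=1$ satisfies (1).

\subsubsection{$E$ split}
Put $\chi(y)=\Omega(1,y)$. By \eqref{SplitEmb},
\[
\alpha_1(n(1)V,\Omega)=\Big|\int_{F^\times}V(y)\chi(y)\frac{dy}{|y|}\Big|^2\qquad(V\in C_c^\infty(F^\times)).
\]
Take $\varphi=n(1)V$, with $V=W_{2m}$ if $v$ is finite and $V=\bar\chi W$ otherwise. The right side is $q^{-2m}$ in the first case and a positive constant in the second. This gives (2), and (3) follows from \S\ref{SecBump}.

\subsubsection{$E$ non-split}
The torus is compact modulo the center. So by the choice of $\B$, there is a unit vector $\varphi\in\pi'$ on which $\iota_1(E^\times)$ acts by $\Omega^{-1}$. Any such vector satisfies (2), by \eqref{VolT}. It remains to find one that satisfies (3).

If $v$ is real, $\varphi$ has weight $O(C(\Omega))$ under a circle group. It is then an eigenvector of the elliptic Laplacian of $G_v$ with eigenvalue at most $R_v^{O(1)}$, which gives (3). If $v$ is finite and $\B_v$ is a division algebra, then $K(\cond(\pi))$ acts trivially on $\pi'$, because the Jacquet--Langlands correspondence preserves conductors \cite[\S\S54--56]{BuH06}. The following lemma settles the last case, and with it Proposition \ref{Test}.

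\begin{lemma}
Let $v$ be finite, $E$ a field and $r<2m$. If $\Omega^{-1}$ occurs in $\pi\circ\iota_1$, then it occurs on a vector fixed by $K(3m+1)$.
\end{lemma}

\begin{proof}
A lattice in $E$, divided by one of its elements of largest absolute value, lies between $\vo$ and $\vO$. It is then $\vo+\vp^jX_0$ for some $j\geq0$. Identifying $E$ with $F^2$ by $z\mapsto\iota_1(z)\binom01$, we deduce that
\[
\GL_2(F)=\bigcup_{j\ge0}\iota_1(E^\times)\,a(\varpi^j)\,K .
\]
Let $l\ne0$ be an $\Omega^{-1}$-equivariant functional on $\pi$, and put $l_j(w)=l(a(\varpi^j)w)$ for $w\in\pi^{K(m)}$. The space $\pi^{K(m)}$ is stable under $K$ and its translates span $\pi$, so some $l_j$ is non-zero. Take $j$ minimal.

Suppose $j\ge2m$, and use \eqref{Factor} with $h=\varpi^j$. For $x\in\vo$ we have $t(x)\in n(x)K(m)$ and $\Omega(1+xX)=1$, so $l_j(n(x)w)=l_j(w)$. The vector $w'=\int_\vo n(x)w\,dx$ is fixed by $n(\vo)K(m)$, and this group contains $a(\varpi)^{-1}K(m)a(\varpi)$. Hence $a(\varpi)w'\in\pi^{K(m)}$, and
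\[
l_j(w)=l_j(w')=l_{j-1}(a(\varpi)w')=0
\]
for all $w$, a contradiction.

So $j<2m$, and $l$ is non-zero on a vector fixed by $K(3m)$. The projection of this vector to the $\Omega^{-1}$-eigenspace is non-zero. It is fixed by $K(3m+1)$, because $\iota_1(E^\times)\subset ZK\cup ZKa(\varpi)K$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Reduction to a Period Bound}

For $v\in S$ take $h_v$ and $\varphi_v$ from Proposition \ref{Test}. For $v\notin S$ take $h_v=1$ and a spherical unit vector $\varphi_v$. Put $\varphi=\otimes\varphi_v\in\pi'$. Property (1) and \eqref{Disc} give
\begin{equation}\label{Sizes}
\prod_v|h_v|\approx C^{-1/2},\qquad\prod_v|\Delta_v|^{1/2}\approx(DC)^{-1/2}.
\end{equation}
Property (2), \eqref{Wa} and \eqref{Edge} give
\begin{equation}\label{Reduce}
L(1/2,\pi_E\otimes\Omega)\lle(DC)^{1/2}\,|\ell(\varphi;\Omega)|^2 .
\end{equation}
Property (3) and Lemma \ref{Sobolev} give, for $\cD$ of order $d$,
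\begin{equation}\label{Sup}
\|\cD\varphi\|_\infty\le R^{O_d(1)} .
\end{equation}
In particular $\ell(\varphi;\Omega)\lle1$, which is the convexity bound.

\subsection{Amplification}

We first average over $K_S=\prod_{v\in S}K_v$, with the probability measure on its image modulo the center. Let $f=\prod_{v\mid\infty}(1+\mathcal C_v)\varphi$, where $\mathcal C_v\geq 0$ is the Laplacian of $K_v$. Apply the Sobolev inequality on each archimedean $K_v$, of dimension at most $3$, to $k\mapsto\ell(k\varphi;\Omega)$. In the finite part of $K_S$, a subgroup of index at most $R^{O(1)}$ acts on $f$ by scalars. Hence
\begin{equation}\label{Average}
|\ell(\varphi;\Omega)|^2\le R^{O(1)}\int_{K_S}|\ell(kf;\Omega)|^2\,dk .
\end{equation}

Let $Y\geq1$. Let $\cP$ be the set of primes $\vp\notin S$ that split in $E$ and have norm at most $Y$, and put $M=|\cP|$. Suppose for now that $M\geq1$. For $\vp\in\cP$ let $\tau_\vp=\iota_1(1,\varpi)\in G_\vp$, which is $K_\vp$-conjugate to $a(\varpi)$ by \eqref{SplitEmb}. The invariance of $dt$ gives
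\begin{equation}\label{Shift}
\chi_\vp(1,\varpi)\,\ell(\tau_\vp\phi;\chi)=\ell(\phi;\chi).
\end{equation}
So in \eqref{Average} we may replace $kf$ by $M^{-1}\sum_\vp\Omega_\vp(1,\varpi)\tau_\vp kf$. The Cauchy--Schwarz inequality on $[T]$ then yields
\begin{equation}\label{Amp}
|\ell(\varphi;\Omega)|^2\lle\frac1{M^2}\sum_{\vp_1,\vp_2\in\cP}|\ell(\Phi_{\vp_1,\vp_2};1)|,
\qquad\Phi_{\vp_1,\vp_2}=\int_{K_S}(\tau_{\vp_1}kf)\,\overline{(\tau_{\vp_2}kf)}\,dk .
\end{equation}
Put also $\Psi=\int_{K_S}|kf|^2dk$. These are functions on $[G]$, and by \eqref{Sup}
\begin{equation}\label{SupPhi}
\|\cD\Phi_{\vp_1,\vp_2}\|_\infty,\ \|\cD\Psi\|_\infty\le R^{O_d(1)} .
\end{equation}
The terms with $\vp_1=\vp_2$ therefore contribute $\lle1/M$ to \eqref{Amp}.

Let $\mu_\vp=\langle\tau_\vp\varphi_\vp,\varphi_\vp\rangle$. Then $|\mu_\vp|\le|\lambda_\pi(\vp)|\Nr(\vp)^{-1/2}$, where $\lambda_\pi(\vp)$ is the Hecke eigenvalue. By \eqref{Edge},
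\begin{equation}\label{RS}
\Big(\frac1M\sum_{\vp\in\cP}|\mu_\vp|\Big)^2\le\frac1M\sum_{\vp\in\cP}|\mu_\vp|^2\le\frac{Y^\epsilon}{M}L(1+\epsilon,\pi\times\tilde\pi)\lle\frac{Y^\epsilon}M .
\end{equation}

In the next two subsections we fix $\vp_1\ne\vp_2$. We write $\Phi=\Phi_{\vp_1,\vp_2}$ and shorten the subscript $\vp_i$ to $i$. The function $\Psi$ is invariant under every $K_v$. The function $\Phi$ is invariant under
\[
K'=I_1I_2\prod_{v\neq\vp_1,\vp_2}K_v,
\]
where $I_i=K_i\cap\tau_iK_i\tau_i^{-1}$ is an Iwahori subgroup. Recall that a generic irreducible representation of $\mathrm{PGL}_2(F_{\vp_i})$ with an $I_i$-fixed vector is of one of two kinds. Either it has a spherical vector $w$, and $w,\tau_iw$ form a basis of the $I_i$-fixed vectors. Or it is an unramified twist of the Steinberg representation, and the $I_i$-fixed vectors form a line.

\subsection{Bound of Old Part}

\begin{lemma}\label{Old}
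We can write $\Phi=\Phi^{\old}+\Phi^{\cusp}$ with smooth $K'$-invariant summands, so that $\Phi^\cusp$ lies in the closed span of the cuspidal representations, and
\[
\ell(\Phi^\old;1)\lle|\mu_1\mu_2|,\qquad\Sob_d(\Phi^\cusp)\le R^{O_d(1)} .
\]
\end{lemma}

\begin{proof}
Let $P_i$ be the average over $K_i$. Put $P=P_1P_2$ and $\mu=\mu_1\bar\mu_2$. We have $P_i\tau_ikf=\mu_ikf$ and $P_i\tau_i^{-1}kf=\bar\mu_ikf$. For $b$ as below, one of the two factors in the integrand of $b^{-1}\Phi$ is $K_1$-invariant, and likewise for $K_2$. Hence
\begin{equation}\label{Traces}
Pb^{-1}\Phi=\mu\Psi\qquad\text{for }b\in\{1,\tau_1,\tau_2,\tau_1\tau_2\}.
\end{equation}

Let $\cE$ be the orthogonal projection of $L^2[G]$ onto the span of the one dimensional representations. It is the average over the orbits of the norm one group $G^1(\A)$. So it commutes with translations and does not increase sup norms. The function $\cE\Phi$ is invariant under $G^1(\A)$ and $I_1I_2$, hence under $K_1K_2$. Thus $\cE\Phi=\cE P\Phi=\mu\,\cE\Psi$.

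The Hecke operators $H_i=P_i\tau_iP_i=P_i\tau_i^{-1}P_i$ on $[G]$ do not increase sup norms either. The kernel of $\cE$ is made up of the cuspidal and the continuous spectrum, so there they have $L^2$-norm at most $\rho$, by \eqref{Hecke}. Put $\Psi_0=\Psi-\cE\Psi$ and
\[
u=(1+H_1)^{-1}(1+H_2)^{-1}\Psi_0=\sum_{j,k\ge0}u_{jk},\qquad u_{jk}=(-H_1)^j(-H_2)^k\Psi_0 .
\]
By \eqref{SupPhi} we have
\begin{equation}\label{Two}
\|u_{jk}\|_\infty\le R^{O(1)},\qquad\Sob_d(u_{jk})\le R^{O_d(1)}\rho^{j+k}.
\end{equation}
Define
\[
\Phi^\old=\mu\,\cE\Psi+\mu\,(1+\tau_1)(1+\tau_2)u,\qquad\Phi^\cusp=\Phi-\Phi^\old=(1-\cE)\Phi-\mu\,(1+\tau_1)(1+\tau_2)u .
\]
The bound for $\Sob_d(\Phi^\cusp)$ follows from \eqref{SupPhi} and \eqref{Two}. We have $\cE\Phi^\cusp=0$, and by \eqref{Traces}
\[
Pb^{-1}\Phi^\cusp=\mu\Psi_0-\mu(1+H_1)(1+H_2)u=0
\]
for all four $b$. In a representation that is spherical at $\vp_1$ and $\vp_2$, the $I_1I_2$-fixed vectors are spanned by the $b$-translates of the $K_1K_2$-fixed vectors. So $\Phi^\cusp$ has no component in such representations. The continuous spectrum consists of unitary principal series, and these are spherical at $\vp_i$ as soon as they have an $I_i$-fixed vector. Hence $\Phi^\cusp$ is cuspidal.

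Finally, let $x\in\A_E^\times g$. By Lemma \ref{Sobolev} and the two bounds \eqref{Two},
\[
|u_{jk}(x)|\le R^{O(1)}\min\big(1,\Ht(x)^{1/2}\rho^{j+k}\big)\le R^{O(1)}\Ht(x)^{\epsilon/2}\rho^{\epsilon(j+k)} .
\]
Lemma \ref{HeightT} and \eqref{Sizes} give $\Ht(x)\lle(DC)^{1/2}$, so $u(x)\lle1$. By \eqref{Shift},
\[
\ell(\Phi^\old;1)=\mu\,\ell(\cE\Psi+4u;1)\lle|\mu| .\qedhere
\]
\end{proof}

\subsection{Bound of Cuspidal Part}\label{SecCusp}

\begin{lemma}\label{Cusp}
We have $\ell(\Phi^\cusp;1)\lle D^{-\frac14}C^{-\frac{1-2\theta}4}\cM(\vp_1\vp_2)^{\frac12}$.
\end{lemma}

\begin{proof}
The cuspidal representations $\varrho$ in $L^2[G]$ with a $K'$-fixed vector are those in the definition of $\cM(\vp_1\vp_2)$. In each of them choose an orthonormal basis of the $K'$-fixed vectors. It can be taken to consist of at most four pure tensors $\phi$.

We claim that $\alpha_1(\phi_i,1)\ll1$ at $\vp_i$. In the Steinberg case $|\langle\tau_i^j\phi_i,\phi_i\rangle|=q^{-|j|}$, and the claim follows on summing over $j\in\mathbb Z$. In the spherical case $\phi_i=cw+c'\tau_iw$, where $w$ is a spherical unit vector and $|c|^2+|c'|^2\le(1-\rho)^{-1}$ by \eqref{Hecke}. Then $\alpha_1(\phi_i,1)=|c+c'|^2\alpha_1(w,1)\ll1$ by Lemma \ref{Upper}.

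For $v\in S$ we have $\alpha_{h_v}(\phi_v,1)\ll|\Delta_v|^{1/2}|h_v|^{-2\vartheta}$. This is Lemma \ref{Upper} if $\B_v$ is split, and \eqref{VolT} otherwise. So \eqref{Wa} and \eqref{Sizes} give
\begin{equation}\label{Period}
|\ell(\phi;1)|^2\lle D^{-\frac12}C^{-\frac12+\theta}\,\frac{L(1/2,\varrho)L(1/2,\varrho\otimes\eta)}{L(1,\varrho,\Ad)} .
\end{equation}
The expansion $\Phi^\cusp=\sum_\phi\langle\Phi^\cusp,\phi\rangle\phi$ converges in every norm $\Sob_d$. By Lemma \ref{Sobolev} it converges uniformly on the compact set $[T]g$. Hence
\[
|\ell(\Phi^\cusp;1)|^2\le\Big(\sum_\phi\lambda_\varrho^{A}\,|\langle\Phi^\cusp,\phi\rangle|^2\Big)\Big(\sum_\phi\lambda_\varrho^{-A}\,|\ell(\phi;1)|^2\Big).
\]
The first factor is at most $R^{O(1)}\Sob_{2\lceil A\rceil}(\Phi^\cusp)^2\le R^{O(1)}$. We bound the second by \eqref{Period}.
\end{proof}

\subsection{Completing the Proof}

Insert Lemmas \ref{Old} and \ref{Cusp} and the bound \eqref{RS} into \eqref{Amp}, and then use \eqref{Reduce}. For every admissible pair and every $Y\geq1$ we obtain, with no hypothesis,
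\begin{equation}\label{Final}
\frac{L(1/2,\pi_E\otimes\Omega)}{(DC)^{1/2}}\lle\frac{Y^\epsilon}{1+M}+D^{-\frac14}C^{-\frac{1-2\theta}4}\max_{\vp_1\ne\vp_2\in\cP}\cM(\vp_1\vp_2)^{\frac12}.
\end{equation}
An empty maximum is read as $0$. For $M=0$ the inequality is the convexity bound noted after \eqref{Sup}.

Now take the length
\[
Y\asymp D^{\frac{\delta}{2(2+B)}}C^{\frac{1-2\theta}{4(2+B)}}
\]
supplied by the hypothesis. From here on, the constants implied in Definition \ref{Hyp} and in \eqref{Exponents} also enter, polynomially. At most $M+|S|\le(1+M)|S|$ split primes have norm at most $Y$, and $|S|\lle1$. So the first term of \eqref{Final} is $\lle Y^{-1}$. By \eqref{Exponents}, the second term is
\[
\lle Y^{1+B}D^{-\frac\delta2}C^{-\frac{1-2\theta}4}\asymp Y^{-1}.
\]
Thus $L(1/2,\pi_E\otimes\Omega)\lle(DC)^{1/2}Y^{-1}$, which is Theorem \ref{Main}. \qed

\end{document}
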